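\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.54cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{Irreducibility of Generalized Hermite Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized Hermite polynomials are the Wronskians of consecutive Hermite polynomials. They are indexed by rectangular partitions and give rational solutions of the fourth Painlev\'e equation.
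We prove that all but finitely many of them are irreducible, apart from a trivial factor $x$. No relation between the sides of the rectangle is assumed, and the result holds over every number field with few ramified primes.
This extends a theorem of Schur and answers, for rectangles, a question of Grosu and Grosu.
The proof uses a specialization of the ring of symmetric functions to attach algebraic integers to each root, and shows that their traces over any factor must vanish.
\end{abstract}

\section{Introduction}

Let $(\He_j)_{j=0}^\infty$ be the Appell sequence of Hermite polynomials, with exponential generating function $\exp(xz-z^2/2)$. For $m,n\ge1$, the \textbf{generalized Hermite polynomial}
\[
\He_{m,n}:=\frac{\Wr[\He_n,\He_{n+1},\dots,\He_{n+m-1}]}{0!\,1!\cdots(m-1)!}
\]
is the Wronskian Hermite polynomial $\He_\lambda$ of the rectangular partition $\lambda=(n^m)$. It is monic of degree $mn$, has integer coefficients, and has the parity of $mn$. We remove the trivial root by setting
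\[
\He^\circ_{m,n}:=\begin{cases}\He_{m,n}&\text{if $mn$ is even,}\\ \He_{m,n}/x&\text{if $mn$ is odd.}\end{cases}
\]

These determinants go back to Karlin and Szeg\H{o}~\cite{KS}. Noumi and Yamada~\cite{NY} expressed a family of rational solutions of Painlev\'e IV in terms of them; see also~\cite{Clarkson}. Their discriminants were computed by Roberts~\cite{Roberts}, and the distribution of their roots was studied by Masoero and Roffelsen~\cite{MR}.

Schur~\cite{Schur29,Schur31} proved that $\He^\circ_{1,n}$ is irreducible for $n\ge3$. Grosu and Grosu~\cite{GG} took up the same problem for general $\He_\lambda$, with its power of $x$ removed. They found reducible examples, and their computations led them to suggest that there are only finitely many of each length. They proved irreducibility for the partitions $(n,1)$ and $(n,2)$, and for $\He_{2,n}$ when $n+1$ is a square. We know of no published result for other infinite families of rectangles, apart from the conjugates of these.

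In this paper we treat all rectangles at once.

\begin{theorem}\label{thm:main}
There are absolute constants $n_0$ and $\delta>0$ with the following property. If $\max(m,n)\ge n_0$, then $\He^\circ_{m,n}$ is irreducible over every number field in which the product of the ramified primes is at most $e^{\delta\max(m,n)}$. In particular, $\He^\circ_{m,n}$ is irreducible over $\Q$ for all but finitely many pairs $(m,n)$.
\end{theorem}

Our starting point is the homomorphism of Bonneux, Hamaker, Stembridge and Stevens~\cite{BHSS}, which sends augmented Schur functions to Wronskian Appell polynomials. They used it to transfer identities and integrality from symmetric functions to polynomials. We use it to transfer a congruence, together with its derivatives with respect to the power sums. A congruence of this type for $\He_\lambda$ itself, at primes not dividing the Vandermonde determinant of the degrees, appears in~\cite{GG}.

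Several other ingredients are known in some form. The description of the roots of $\He_{m,n}$ by a biconfluent Heun equation is due to Masoero and Roffelsen~\cite{MR}; we rederive what we need so that it also holds in positive characteristic. The numbers $g_k$ below are, up to normalization, the velocities of a root under the KP flows, in the spirit of~\cite{AMM}. The identity behind Lemma~\ref{lem:padic} is the classical one of Jacobson and Cartier for logarithmic derivatives.

Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelim} collects the background. Sections~\ref{sec:roots} and~\ref{sec:estimates} attach algebraic integers to each root and estimate them. Their traces are shown to vanish in Section~\ref{sec:traces}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:irreducible}. Section~\ref{sec:specific} discusses special cases and what remains open.

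\section{Overview of the main results}\label{sec:overview}

The following steps refer to a root $\xi$ of $\He_{m,n}$, where $m\le n$.

\begin{itemize}
\item A Pad\'e approximant attaches to $\xi$ algebraic integers $b$, $r_i$, $q_j$ and $g_k=\sum_{i+j=k}r_iq_j$. The last of these is a ratio of specialized rim hook sums (Proposition~\ref{prop:pade}).
\item At a prime $\ell$, either $\xi$ reduces to $0$, or $\xi$ and all of these numbers reduce to the corresponding data for the $\ell$-core of the rectangle (Lemma~\ref{lem:reduction}). So $\xi r_iq_j$ and $\xi g_k$ reduce to $0$ at every root whenever the core is narrow enough.
\item This happens for so many primes that suitable traces over the roots of any factor are too divisible to be nonzero (Proposition~\ref{prop:vanish}).
\item Modulo a prime with a small core, no nontrivial set of nonzero roots satisfies all of the resulting relations (Proposition~\ref{prop:rigid}). Hence, in any factorization, all roots of one factor reduce to $0$.
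\item The product $\xi b$ has positive real part if $\xi\ne0$ (Lemma~\ref{lem:positive}). Its trace over a factor is therefore a nonzero integer of polynomial size, and the previous step gives it too many prime divisors.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Cores of rectangles}

We refer to~\cite{JK,Mac} for partitions and cores. Throughout, $\ell$ denotes a prime. Let $m',n'\in[0,\ell)$ be the residues of $m,n$ modulo $\ell$. On the $\ell$-abacus, $(n^m)$ has beads at $n,\dots,n+m-1$. Sliding them up shows that its \textbf{$\ell$-core} is the rectangle $(s^t)$, where
\[
(t,s)=\begin{cases}(m',n')&\text{if $m'+n'\le\ell$,}\\ (\ell-n',\ell-m')&\text{otherwise.}\end{cases}
\]
In particular $s+t\le\ell$. If the core is empty, we reset $s=t=0$ and put $\He_{0,0}=1$. For every integer $y\ge0$ we then have
\begin{equation}\label{eq:core}
\begin{aligned}
\ell\mid n-y\ \text{ or }\ \ell\mid m+y\quad&\Longrightarrow\quad s\le y,\\
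\ell\mid m-y\ \text{ or }\ \ell\mid n+y\quad&\Longrightarrow\quad t\le y.
\end{aligned}
\end{equation}

\subsection{Symmetric functions}

Let $h_k$, $p_k$ and $s_\lambda$ be the complete homogeneous, power sum and Schur functions, and let $H(\lambda)$ be the product of the hook lengths of $\lambda$. The \textbf{augmented Schur function} $\tilde s_\lambda=H(\lambda)s_\lambda$ lies in $\Z[p_1,p_2,\dots]$, its coefficients being the values of the central character of $\lambda$ on class sums. Define a ring homomorphism $\varphi$ by
\[
\varphi(p_1)=x,\qquad \varphi(p_2)=-1,\qquad \varphi(p_k)=0\quad(k\ge3).
\]
By \cite[Section 4]{BHSS}, we have $\varphi(h_j)=\He_j/j!$ and $\varphi(\tilde s_\lambda)=\He_\lambda$. Conjugating the partition gives
\begin{equation}\label{eq:dual}
\He_{n,m}(x)=\mathrm{i}^{-mn}\He_{m,n}(\mathrm{i}x).
\end{equation}

The derivation $p_k^\perp=k\,\partial/\partial p_k$ sends $h_j$ to $h_{j-k}$, and acts on Schur functions by removing rim hooks of size $k$. For $k\ge0$ we set
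\[
D^{m,n}_k:=\varphi\bigl(p_{k+1}^\perp\,\tilde s_{(n^m)}\bigr)\in\Z[x].
\]
Thus $D_0^{m,n}=\He_{m,n}'$ and $\deg D^{m,n}_k\le mn-k-1$.

We use the theorem of Brauer and Robinson on the blocks of the symmetric group in the following form; see \cite[Chapter 6]{JK} and \cite[I.7, Ex.~17]{Mac}. If $\lambda$ has $\ell$-core $\kappa$ and $|\lambda|=|\kappa|+\ell w$, then
\begin{equation}\label{eq:BR}
\tilde s_\lambda\equiv p_1^{\ell w}\,\tilde s_\kappa\pmod{(\ell,\,p_\ell,\,p_{2\ell},\dots)}.
\end{equation}
This is Brauer's formula for the central character on $\ell$-regular classes. Indeed, a Sylow $\ell$-subgroup of $S_{\ell w}$ is a defect group of the block of $\lambda$, the $\ell$-regular elements of its centralizer form a subset of $S_{|\kappa|}$, and the corresponding block of $S_{|\kappa|}$ is that of $\kappa$.

The ideal in \eqref{eq:BR} is stable under each $p^\perp_{k+1}$, and for odd $\ell$ it is mapped into $\ell\Z[x]$ by $\varphi$. Hence, for odd $\ell$,
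\begin{equation}\label{eq:cong}
\He_{m,n}\equiv x^{\ell w}\He_{t,s},\qquad D_k^{m,n}\equiv x^{\ell w}D_k^{t,s}\pmod\ell .
\end{equation}

\subsection{Valuations and primes}

We write $v$ for the valuation on $\overline{\Q}_\ell$ with $v(\ell)=1$. A root $\xi\in\overline\Q_\ell$ is a \textbf{unit root} if $v(\xi)=0$. The \textbf{mass} of a set $\mathcal S$ of primes is $\sum_{\ell\in\mathcal S}\log\ell$. For a number field $K$, we let $\ram(K)$ be the mass of the primes that ramify in $K$. From analytic number theory we need only the prime number theorem and Mertens' estimate $\sum_{\ell\le k}(\log\ell)/\ell=\log k+O(1)$.

\section{Roots and rim hooks}\label{sec:roots}

Put $M=m+n$. In Sections~\ref{sec:pade} and~\ref{sec:rec} we work over an algebraically closed field whose characteristic is either $0$ or an odd prime $\ell\ge M$.

\subsection{A Pad\'e approximant}\label{sec:pade}

For a root $\xi$ of $\He_{m,n}$, let $E(z)=\sum_{j<M}\He_j(\xi)z^j/j!$. Note that $E'\equiv(\xi-z)E \pmod{z^{M-1}}$.

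\begin{proposition}\label{prop:pade}
There are unique monic polynomials
\[
Q=\sum_jq_jz^{m-1-j},\qquad R=\sum_ir_iz^{n-1-i}
\]
of degrees $m-1$ and $n-1$ such that $QE$ is a constant multiple of $R$ modulo $z^M$. They are coprime and satisfy
\begin{equation}\label{eq:W}
(\xi-z)QR+Q'R-QR'=-z^{M-1}.
\end{equation}
The root $\xi$ is simple, and the numbers $g_k=\sum_{i+j=k}r_iq_j$ are given by
\begin{equation}\label{eq:gk}
g_k=D^{m,n}_k(\xi)/\He'_{m,n}(\xi).
\end{equation}
\end{proposition}

We set $r_i=0$ unless $0\le i<n$, and $q_j=0$ unless $0\le j<m$. Thus $g_k=0$ for $k\ge M-1$.

\begin{proof}
By the Jacobi--Trudi formula, $\He_{m,n}$ is a nonzero multiple of the determinant of $\mathsf M=[\varphi(h_{n+i-j})]_{0\le i,j<m}$. A nonzero vector in the kernel of $\mathsf M(\xi)$ is the same as a nonzero polynomial $Q$ of degree less than $m$ such that $QE\equiv R\pmod{z^M}$ for some $R$ of degree less than $n$. Here $R\neq0$, since $E(0)=1$.

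Let $W$ be the left side of \eqref{eq:W}. It is nonzero of degree $\deg Q+\deg R+1\le M-1$. Differentiating $QE\equiv R$ shows that $z^{M-1}$ divides $W$, and that $z^M$ divides $W$ if $Q(0)=0$. Therefore $\deg Q=m-1$, $\deg R=n-1$ and $Q(0)\ne0$. So the kernel is one-dimensional, and making $Q$ and $R$ monic gives \eqref{eq:W}. A common root of $Q$ and $R$ would be a root of $W$, hence $0$, which is excluded.

The functional $f\mapsto[z^{M-1}]\,fQ$ is a nonzero combination of the coefficients of $z^n,\dots,z^{M-1}$ in $f$. It kills $z^jE$ for $j<m$, because $\deg z^jR<M-1$. So it spans the left kernel of $\mathsf M(\xi)$. The adjugate of $\mathsf M(\xi)$ is a nonzero multiple of the product of the two kernel vectors. Since $p^\perp_{k+1}h_j=h_{j-k-1}$, Jacobi's formula for the derivative of a determinant gives
\[
D_k^{m,n}(\xi)=c\,[z^{M-1}]\,z^{k+1}QR=c\,g_k,
\]
where $c\ne0$ does not depend on $k$. Taking $k=0$ gives $c=\He'_{m,n}(\xi)$.
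\end{proof}

\begin{corollary}\label{cor:total}
If $0\le a<k$, then $\sum_\xi\xi^ag_k=0$, the sum being over all roots of $\He_{m,n}$.
\end{corollary}

\begin{proof}
This is the sum of the residues of $x^aD_k^{m,n}/\He_{m,n}$, which has degree at most $-2$.
\end{proof}

\subsection{Recurrence relations}\label{sec:rec}

\begin{lemma}\label{lem:rec}
For each root $\xi$ there is a scalar $b$ such that, for all $i,j\ge0$,
\begin{align}
(b+i\xi)\,r_i&=(i+1)\,r_{i+1}+(n-i)(m+i)\,r_{i-1},\label{eq:r}\\
(b-(j+1)\xi)\,q_j&=-(j+1)\,q_{j+1}+(m-j)(n+j)\,q_{j-1}.\label{eq:q}
\end{align}
Moreover, with $\alpha=\xi^2+2(n-m)$ and $\beta=2(m-n+1)\xi-4b$, we have
\begin{equation}\label{eq:g}
\begin{split}
kg_k-(2k-1)\xi g_{k-1}+(k-1)\alpha g_{k-2}&+(k-\tfrac32)\beta g_{k-3}\\
&+(k-2)\bigl(M^2-(k-2)^2\bigr)g_{k-4}=0\qquad(k\ge1).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The left side $W$ of \eqref{eq:W} satisfies $zW'=(M-1)W$. Reducing this identity modulo $R$ and cancelling $Q$, we see that $R$ divides $zR''-(\xi z-z^2+M-1)R'$. Comparing degrees, there is a scalar $b$ with
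\[
zR''=(\xi z-z^2+M-1)R'+\bigl((n-1)(z-\xi)-b\bigr)R.
\]
Substituting this back into $zW'=(M-1)W$ gives
\[
zQ''=(z^2-\xi z+M-1)Q'+\bigl(m\xi-(m-1)z-b\bigr)Q.
\]
The coefficients of these two equations are \eqref{eq:r} and \eqref{eq:q}.

Now let $f=\xi-z+(M-1)/z$. The two equations say that $R'/R-f/2$ and $Q'/Q+\xi-z-f/2$ both solve $y'+y^2=V$, where
\[
4V=z^2-2\xi z+\alpha+\beta z^{-1}+(M^2-1)z^{-2}.
\]
The sum of these two solutions is $\Phi'/\Phi$, where $\Phi=z^{1-M}QR=\sum_kg_kz^{-k-1}$. Hence $\Phi'''=4V\Phi'+2V'\Phi$, and the coefficient of $z^{-k}$ in this equation is \eqref{eq:g}.
\end{proof}

In characteristic $0$, all of these quantities are determined by $\xi$, so they lie in $\Q(\xi)$ and are compatible with the Galois action. By \eqref{eq:r}, $b$ is an eigenvalue of a matrix over $\Z[\xi]$. It follows that $b$, $i!\,r_i$, $j!\,q_j$ and $k!\,g_k$ are algebraic integers.

\subsection{Reduction to the core}

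\begin{lemma}\label{lem:reduction}
Let $\ell\ge5$ and let $(s^t)$ be the $\ell$-core of $(n^m)$. Reduction is a bijection from the unit roots of $\He_{m,n}$ onto the nonzero roots of $\He_{t,s}$ in $\overline\F_\ell$. For $i<\ell$, it takes $r_i$, $q_i$ and $g_i$ to the corresponding quantities for $\He_{t,s}$.

In particular, at each unit root and for indices less than $\ell$, we have $v(r_iq_j)>0$ if $s\le i$ or $t\le j$, and $v(g_k)>0$ if $s+t\le k$.
\end{lemma}

\begin{proof}
If the core is empty, there are no unit roots by \eqref{eq:cong}. Otherwise Proposition~\ref{prop:pade} applies to $\He_{t,s}$ over $\overline\F_\ell$, because $s+t\le\ell$, so its roots are simple. Then \eqref{eq:cong} gives the bijection, and together with \eqref{eq:gk} it gives the claim for $g_i$.

Modulo $\ell$, the pair $(t,s)$ is $(m,n)$ or $(-n,-m)$. In both cases the coefficients of \eqref{eq:r}--\eqref{eq:g} for $(m,n)$ and for $(t,s)$ are congruent. The case $k=3$ of \eqref{eq:g} shows that $b$ reduces to the corresponding scalar for the core. The claims for $r_i$ and $q_i$ now follow from \eqref{eq:r} and \eqref{eq:q}.
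\end{proof}

\section{Estimates at a root}\label{sec:estimates}

In this section and the next we assume that $m\le n$ and work in characteristic $0$.

\subsection{Complex estimates}

\begin{lemma}\label{lem:size}
There is an absolute constant $C$ such that every complex root satisfies
\[
|\xi|\le Cn^{1/2},\quad |b|\le Cn^{3/2},\quad |g_k|\le(Cn^{1/2})^k,\quad
|r_k|,\,|q_k|\le\frac{(Cn^{3/2})^k}{k!}.
\]
\end{lemma}

\begin{proof}
Let $\omega=M^{1/2}$. Given $\rho>0$, choose $j$ so that $|g_j|\rho^{-j}$ is maximal. Then $0\le j\le M-2$, and the cases $k=j+2$ and $k=j+3$ of \eqref{eq:g} give
\begin{align*}
|\alpha|&\le2\rho^2+3|\xi|\rho+|\beta|/\rho+\omega^4/\rho^2,\\
|\beta|&\le2\rho^3+4|\xi|\rho^2+2|\alpha|\rho+\omega^4/\rho.
\end{align*}
Both inequalities hold for all $\rho$. Take $\rho=\omega$ in the second and substitute the result into the first, with $\rho=4\omega$. This gives $|\alpha|\le66\omega^2+26|\xi|\omega$. Since $|\alpha|\ge|\xi|^2-2\omega^2$, we obtain $\xi=O(\omega)$, then $\alpha=O(\omega^2)$, and then $\beta,b=O(\omega^3)$. The remaining bounds follow by induction from \eqref{eq:r}--\eqref{eq:g}.
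\end{proof}

\begin{lemma}\label{lem:positive}
If $n\ge2$ and $\xi$ is a nonzero complex root, then $\re(\xi b)>0$.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:r}, for $0\le i<n$, is given by a real tridiagonal matrix with zero diagonal, whose opposite off-diagonal entries have positive products. It becomes symmetric when its rows are multiplied by suitable weights $w_i>0$. Multiplying \eqref{eq:r} by $w_i\bar r_i$ and summing, we find that $b+\mu\xi$ is real, where
\[
\mu=\sum iw_i|r_i|^2\Big/\sum w_i|r_i|^2 .
\]
Here $\mu>0$, since $r_{n-1}=R(0)\neq0$. In \eqref{eq:q} the corresponding products are negative, so the matrix can be made skew-symmetric. In the same way, $b-\nu\xi$ is purely imaginary for some $\nu\ge1$. Therefore
\[
\re(\xi b)=\nu(\re\xi)^2+\mu(\im\xi)^2>0.\qedhere
\]
\end{proof}

\subsection{Estimates at a prime}

\begin{lemma}\label{lem:padic}
Let $\xi\in\overline\Q_\ell$ be a root, and let $u$ be one of $r_k$, $q_k$ and $g_k$. If $\ell=2$, then $v(u)\ge-k$. If $\ell$ is odd, then
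\[
v(u)\ge\max\Bigl(0,\ \frac{k}{2\ell}-1\Bigr).
\]
\end{lemma}

\begin{proof}
The first claim holds because $k!\,u$ is integral. Let $\ell$ be odd, let $|\cdot|$ be the $\ell$-adic absolute value, and fix $\rho$ with $|\ell|^{1/(2\ell)}<\rho<1$. The Gauss norm $\|\sum a_iz^i\|=\max|a_i|\rho^i$ extends multiplicatively to rational functions, and $\|f'\|\le\|f\|/\rho$.

Let $L=Q'/Q-R'/R$. It is a signed sum of terms $1/(z-a)$, each of norm at most $1/\rho$. Wilson's theorem and the multinomial theorem therefore give
\begin{equation}\label{eq:cartier}
\|L^{(\ell-1)}+L^\ell\|\le|\ell|\,\rho^{-\ell}.
\end{equation}
By \eqref{eq:W}, we have $L=\eta-(\xi-z)$, where $\eta=-z^{M-1}/(QR)$. Since $\rho\le\|\xi-z\|\le1$, it follows that $\|\eta\|\le1/\rho$. Also $L^{(\ell-1)}=\eta^{(\ell-1)}$. So \eqref{eq:cartier} yields
\[
\|\eta^{(\ell-1)}+\eta^\ell-(\xi-z)^\ell\|\le|\ell|\,\rho^{-\ell}<\rho^\ell\le\|(\xi-z)^\ell\|.
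\]
Both $\eta^{(\ell-1)}$ and $\eta^\ell$ have norm at most $\|\eta\|\rho^{1-\ell}$. Hence $\|\eta\|\ge\rho^{2\ell-1}$; that is, $\|QR\|\le\rho^{M-2\ell}$.

As $Q$ and $R$ are monic, $\|Q\|\ge\rho^{m-1}$ and $\|R\|\ge\rho^{n-1}$. Reading off the coefficients of $QR$, $R$ and $Q$, we get $|u|\le\rho^{k+2-2\ell}$ in all three cases. Now let $\rho$ tend to either end of its range.
\end{proof}

\section{Vanishing of traces}\label{sec:traces}

Let $K$ be a number field and let $A\in K[x]$ be a monic factor of $\He_{m,n}$. If $u$ is a polynomial with rational coefficients in the quantities attached to a root, we write
\[
\Tr_A(u)=\sum_{A(\xi)=0}u\ \in K.
\]

\subsection{The product formula}

\begin{lemma}\label{lem:product}
Let $k\ge1$, and suppose that either
\begin{itemize}
\item[\textup{(a)}] $u=r_iq_j$ with $i+j=k$, and $\sigma=3k/2$, or
\item[\textup{(b)}] $u=g_{k+a}\,g_a$ with $0\le a\le k$, and $\sigma=k/2+a$.
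\end{itemize}
Let $\mathcal S$ be a set of primes $\ell>10k$ such that $v(u)>0$ at every unit root. If $\Tr_A(\xi u)\ne0$, then the mass of $\mathcal S$ is at most
\[
\sigma\log(n/k)+O(k+\log 2n)+\ram(K),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $\Theta=\Tr_A(\xi u)$, and let $\gamma=k/2$ in case (a) and $\gamma=k/2+a$ in case (b). By Lemma~\ref{lem:size} and the inequality $i!\,j!\ge2^{-k}k!$, every complex conjugate $\Theta'$ of $\Theta$ satisfies
\[
\log|\Theta'|\le\sigma\log(n/k)+\gamma\log k+O(k+\log2n).
\]
Now embed $K$ in $\overline\Q_\ell$. By Lemma~\ref{lem:padic}, we have $v(\Theta)\ge-3k$ if $\ell=2$, $v(\Theta)\ge\gamma/\ell-2$ if $3\le\ell\le k$, and $v(\Theta)\ge0$ for all odd $\ell$.

If $\ell\in\mathcal S$, then $v(\xi u)>0$ at every root, whether or not it is a unit. If in addition $\ell$ is unramified in $K$, then $v(\Theta)$ is an integer, so $v(\Theta)\ge1$. By the product formula and Mertens' estimate, the average of $\log|\Theta'|$ is therefore at least
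\[
\gamma\log k-O(k)+\sum_{\ell\in\mathcal S}\log\ell-\ram(K).
\]
Comparing the two bounds proves the lemma.
\end{proof}

\subsection{Counting primes}

Suppose that $k/n$ is bounded below by a positive constant. Let $J\subseteq[N,2n]$ be an interval of length $|J|\le 2k$. The intervals $J/c$ with $1\le c<N/(10k)$ are disjoint and bounded in number. The prime number theorem, applied to each of them, shows that the primes $\ell>10k$ having a multiple in $J$ have mass at least
\begin{equation}\label{eq:block}
|J|\log\bigl(N/(10k)\bigr)-o(n)\qquad(n\to\infty).
\end{equation}

\begin{proposition}\label{prop:vanish}
There are absolute integer constants $T_1,T_2>100$ such that, for all sufficiently large $n$ and all $m\le n$, one of $T=T_1$ and $T=T_2$ has the following property. If $\ram(K)\le n/(2T^2)$ and $k$ is an integer with
\[
\frac{n}{2T^2}\le k\le\frac{5n}{T},
\]
then there is a set $I_k\subseteq\{0,\dots,k\}$ such that every monic factor $A\in K[x]$ of $\He_{m,n}$ satisfies
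\begin{equation}\label{eq:relations}
\Tr_A(\xi r_iq_{k-i})=0\quad(i\notin I_k),\qquad
\Tr_A(\xi g_{k+a}g_a)=0\quad(0\le a<|I_k|).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Lambda=\log(n/k)\ge\log(T/5)$. Once $n$ is large in terms of $T$, the terms $o(n)$, $\log 2n$ and $\ram(K)$ are all at most $k$. By Lemma~\ref{lem:product}, it suffices to find, for each $u$ occurring in \eqref{eq:relations}, a set $\mathcal S$ of mass at least
\begin{equation}\label{eq:goal}
(\sigma+k/50)\Lambda-O(k),
\end{equation}
with an implied constant that does not depend on $T$, and then to take $T$ large. All primes below exceed $10k$, so that no such prime has two multiples in an interval of length $10k$. We check membership in $\mathcal S$ by \eqref{eq:core} and Lemma~\ref{lem:reduction}.

Let $d=\min(m,\,n-m,\,|n-2m|)$ and $\varepsilon=1/(2000T_1^2)$. In the first three cases we assume that $d\le\varepsilon n$ and take $T=T_1$. Then $d\le k/1000$, all the intervals used lie in $[n/3,2n]$, and all implied constants are absolute. This is how $T_1$ is chosen.

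\smallskip\noindent\emph{Case 1: $d=m$.}
Take $I_k=\{0,\dots,k\}$, and put $h=k+a$. A prime with a multiple in $[n-h+d,\,n]$ has $t\le d$ and $s\le h-d$, so it lies in $\mathcal S$ for $u=g_hg_a$. The length of this interval is $h-d\ge\sigma+k/50$, and \eqref{eq:block} gives \eqref{eq:goal}.

\smallskip\noindent\emph{Case 2: $d=n-m$.}
Take $I_k$ and $h$ as before. If $\ell$ divides $m-y$ or $n+y$ with $y\ge0$, then $t\le y$ and $s\le y+d$. So we may use the intervals
\[
[m-(h-d)/2,\ m]\quad\text{and}\quad(n,\ n+(h-d)/2],
\]
whose total length is again $h-d$.

\smallskip\noindent\emph{Case 3: $d=|n-2m|$.}
Let $I_k$ consist of the integers strictly between $0.3k$ and $0.7k$. If $y>d$ and $\ell$ divides $m-y$ or $m+y$, then $\ell$ divides $n-(2y\pm d)$ or $n+(2y\pm d)$, respectively. Hence $s+t\le3y+d$. For $u=g_hg_a$ with $h=k+a$, we may therefore use
\[
[m-(h-d)/3,\ m-d)\quad\text{and}\quad(m+d,\ m+(h-d)/3].
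\]
Since $a\le0.4k$, their total length exceeds $\sigma$ by $k/6-a/3-8d/3\ge k/50$.

Next let $u=r_iq_j$ with $i+j=k$ and $i\le0.3k$. All primes with a multiple in $[n-i,n+j]$ lie in $\mathcal S$. So do the primes dividing $m-y$ with $i/2+d<y\le j$. The latter have a multiple $n-(2y\pm d)$ in $[n-3k,\,n-i)$, so the two sets of primes are disjoint. The total length is $k+j-i/2-d\ge1.55k-d\ge\sigma+k/50$. If $j\le0.3k$, we argue in the same way with $m+y$ and $j/2+d<y\le i$.

\smallskip\noindent\emph{Case 4: $d>\varepsilon n$.}
Take $T=T_2$ and $I_k=\emptyset$. The implied constants may now depend on $\varepsilon$, which is already fixed. Let $u=r_iq_j$ with $i+j=k$. Then $\mathcal S$ contains all primes with a multiple in either of
\[
J_1=[m-j,\ m+i],\qquad J_2=[n-i,\ n+j].
\]
Since $m>\varepsilon n$, those with a multiple in $J_1$ have mass at least $k\Lambda-O(k)$.

Write $\langle\theta\rangle$ for the distance from $\theta$ to $\Z$, and let $X=\varepsilon n/(20k)$. Suppose that $1\le c<X$, and that a prime $\ell\in J_2/c$ also has a multiple $c'\ell\in J_1$. Then $c'\le2c$ and
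\[
|cm-c'n|=|c(m-c'\ell)-c'(n-c\ell)|\le3ck,
\]
so $\langle cm/n\rangle<\varepsilon/2$. On the other hand, $d>\varepsilon n$ implies that $\langle m/n\rangle$ and $\langle2m/n\rangle$ exceed $\varepsilon$. Hence the integers $c\ge0$ with $\langle cm/n\rangle<\varepsilon/2$ differ by at least $3$. The sum of $1/c$ over the other integers $1\le c<X$ is thus at least $\frac23\log X$. The corresponding intervals $J_2/c$ contribute further primes, of mass at least $\frac23k\Lambda-O(k)$. The total is $\frac53k\Lambda-O(k)$, whereas $\sigma=\frac32k$. So \eqref{eq:goal} holds, and we can choose $T_2$.
\end{proof}

\section{Irreducibility}\label{sec:irreducible}

\subsection{Sets of roots in positive characteristic}

\begin{proposition}\label{prop:rigid}
Let $s,t\ge1$ with $\max(s,t)\ge3$, and let $\ell>10(s+t)$. Let $Z$ be the set of roots of $\He_{t,s}$ in $\overline\F_\ell$, and let $S\subseteq Z\setminus\{0\}$. Suppose that for every integer $k$ with $\frac12\max(s,t)\le k\le s+t-2$ there is a set $I_k\subseteq\{0,\dots,k\}$ such that
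\[
\sum_{\xi\in S}\xi r_iq_{k-i}=0\quad(i\notin I_k),\qquad
\sum_{\xi\in S}\xi g_{k+a}g_a=0\quad(0\le a<|I_k|).
\]
Then $S=\emptyset$ or $S=Z\setminus\{0\}$.
\end{proposition}

\begin{proof}
We regard $b$, $r_i$, $q_j$ and $g_k$ as functions on $Z$, and write $x$ for the function $\xi\mapsto\xi$. The recurrences \eqref{eq:r}--\eqref{eq:g}, with $(m,n)=(t,s)$, express these functions as polynomials in $x$ and $b$ when the index is less than $\ell$. The polynomials $r_i$ and $q_j$ have degrees $i$ and $j$, with leading forms
\[
\frac1{i!}\,b(b+x)\cdots(b+(i-1)x),\qquad\frac1{j!}\,(x-b)(2x-b)\cdots(jx-b).
\]
By \eqref{eq:g}, the polynomial $g_a-x^a$ has degree less than $a$.

\smallskip\noindent\emph{Step 1: a basis.}
Let $u_{ij}=r_iq_j$, and let $U_k$ be the span of the $u_{ij}$ with $i+j=k$. We write $U_{>k}$ and $U_{<k}$ for the corresponding sums of these spaces. Eliminating $b$ from \eqref{eq:r} and \eqref{eq:q} gives
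\begin{equation}\label{eq:mult}
\begin{split}
(i+j+1)\,x\,u_{ij}={}&(i+1)u_{i+1,j}+(j+1)u_{i,j+1}\\
&+(s-i)(t+i)u_{i-1,j}-(t-j)(s+j)u_{i,j-1}.
\end{split}
\end{equation}
Hence $xU_k\subseteq U_{k-1}+U_{k+1}$, and by \eqref{eq:r} the same holds for $bU_k$. The span of all the $u_{ij}$ contains $1$ and is stable under $x$, so it contains every function on $Z$. Since $|Z|=st$, the $u_{ij}$ with $0\le i<s$ and $0\le j<t$ form a basis.

\smallskip\noindent\emph{Step 2: lowest components.}
For a polynomial $w$, put $[w]_k=\sum_{i+j=k}w(i)u_{ij}$, so that $g_k=[1]_k$. For $1\le k\le2(s+t)$, equation \eqref{eq:mult} gives $x[w]_k\equiv[w^*]_{k-1}$ modulo $U_{k+1}$, where
\[
w^*(i)=\frac{(s-i-1)(t+i+1)}{k+1}\bigl(w(i+1)-w(i)\bigr)+(s-t+k-1-2i)\,w(i).
\]
If $w$ is monic of degree $e\le s+t$, then $w^*$ has degree $e+1$, since its leading coefficient $-2-e/(k+1)$ is nonzero modulo $\ell$. Consequently, for $0\le a\le k\le s+t-2$,
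\[
g_ag_{k+a}\equiv x^ag_{k+a}\equiv[w_a]_k\pmod{U_{>k}},
\]
where $w_a$ is a polynomial of degree exactly $a$.

By the Vandermonde determinant, we obtain the following principle. Suppose that a linear functional vanishes on $U_{>k}$, on $u_{i,k-i}$ for all $i$ outside a set $I\subseteq\{0,\dots,k\}$, and on $g_ag_{k+a}$ (or on $x^ag_{k+a}$) for $0\le a<|I|$. Then it vanishes on $U_k$.

\smallskip\noindent\emph{Step 3: orthogonality.}
Apply this principle to the functional $f\mapsto\sum_Zf$, with $I=\{0,\dots,k\}$ and descending $k\ge1$. Corollary~\ref{cor:total} shows that the functional vanishes on $U_{>0}$. A polynomial of degree less than $k$ maps $U_k$ into $U_{>0}$. So the spaces $U_k$ are pairwise orthogonal for the nondegenerate form $\sum_Zff'$.

From now on we assume that $t\le s$; the other case is the same, with the roles of $q_t$ and $r_s$ exchanged. Let $F$ be the function equal to $x$ on $S$ and to $0$ elsewhere. Applying the principle to $f\mapsto\sum_ZFf$, we find that $F$ is orthogonal to $U_k$ for all $k\ge s/2$. Thus $F$ is given by a polynomial in $x$ and $b$ of degree less than $s/2$.

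\smallskip\noindent\emph{Step 4: conclusion.}
The polynomial $q_t$ vanishes on $Z$, and its leading form has a nonzero term in $b^t$. Division by $q_t$, as a polynomial in $b$, therefore lowers the degree in $b$ below $t$ without raising the total degree. So the monomials $x^ib^j$ with $j<t$ and $i+j<s$ span a space of functions containing $U_{<s}$. Their number is $\dim U_{<s}$, so they are independent on $Z$. It follows that every polynomial of degree less than $s$ that vanishes on $Z$ is a multiple of $q_t$.

Represent $F$ by a polynomial of degree less than $s/2$ whose degree in $b$ is less than $t$. Then $F(F-x)$ vanishes on $Z$ and has degree less than $s$, so it is a multiple of $q_t$. We claim that it is zero.

If $t=1$, this is clear, because $F$ does not involve $b$. Let $t\ge2$. If $\deg F\ge2$, then the leading form of $q_t$, which is squarefree, divides the leading form of $F$. This is impossible in view of the degrees in $b$. Hence $F$ and $F-x$ have degree at most $1$. This proves the claim if $t\ge3$. If $t=2$, it follows because $2q_2=(b-x)(b-2x)+s+1$ is irreducible. (When $s<t$, one uses $r_1=b$ and, for $s=2$, the irreducible polynomial $2r_2=b(b+x)-t-1$.)

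Therefore $F=0$ or $F=x$, as required.
\end{proof}

\subsection{Primes with a small core}

\begin{lemma}\label{lem:dirichlet}
Fix an integer $T>100$. For all sufficiently large $n$ and all $m\le n$, there is a set of primes $\ell$ of mass at least $n/(2T^3)$ for which the $\ell$-core $(s^t)$ of $(n^m)$ is nonempty and satisfies
\[
\max(s,t)\ge n/T^2,\qquad s+t\le5n/T,\qquad\ell>10(s+t).
\]
\end{lemma}

\begin{proof}
By Dirichlet's approximation theorem, there are integers $1\le c\le T$ and $0\le c'\le c$ with $|cm-c'n|\le n/T$. Consider the primes $\ell$ for which $y=n-c\ell$ satisfies
\[
\frac{n}{cT}\le|y|\le\frac{2n}{cT}
\]
and has the same sign as $cm-c'n$ (positive, if the latter is $0$). These are the primes in an interval of length $n/(c^2T)\ge n/T^3$, so they have the required mass.

The integer $y'=m-c'\ell=(cm-c'n+c'y)/c$ is nonzero, has the same sign as $y$, and satisfies $|y'|\le3n/(cT)$. Also $\ell\ge n/(2c)>10(|y|+|y'|)$. Hence the sides of the core are $|y|$ and $|y'|$, and the inequalities follow.
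\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By \eqref{eq:dual}, we may assume that $m\le n$: we adjoin $\mathrm i$ to the field, which adds at most $\log2$ to the mass of the ramified primes. Let $T$ be given by Proposition~\ref{prop:vanish}. It suffices to treat number fields $K$ with $\ram(K)\le n/(4T^3)$.

Suppose that $\He^\circ_{m,n}=AB$, where $A,B\in K[x]$ are monic and nonconstant. Let $\mathcal P$ be the set of primes from Lemma~\ref{lem:dirichlet} that are unramified in $K$. Its mass is at least $n/(4T^3)$.

Fix $\ell\in\mathcal P$ and an embedding of $K$ in $\overline\Q_\ell$. Let $S$ be the set of reductions of the unit roots of $A$. Every $k$ with $\frac12\max(s,t)\le k\le s+t-2$ lies in the range covered by Proposition~\ref{prop:vanish}. Reduce the relations \eqref{eq:relations}. The roots with $v(\xi)>0$ contribute $0$, by Lemma~\ref{lem:padic}. By Lemma~\ref{lem:reduction}, what remains is the hypothesis of Proposition~\ref{prop:rigid}. We conclude that one of $A$ and $B$ has no unit roots.

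Now consider the algebraic integer
\[
\tau=\Tr_A(\xi b)\,\Tr_B(\xi b)\in K.
\]
We have just shown that $v(\tau)>0$, and hence $v(\tau)\ge1$, for every $\ell\in\mathcal P$ and every embedding of $K$ in $\overline\Q_\ell$. So $\tau$ is divisible by $\prod_{\ell\in\mathcal P}\ell$. The roots of $\He_{m,n}$ are simple, so those of $A$ and $B$ are nonzero, and Lemma~\ref{lem:positive} gives $\tau\ne0$. By Lemma~\ref{lem:size}, all conjugates of $\tau$ are $O(n^8)$. Taking norms, we obtain
\[
\frac{n}{4T^3}\le8\log n+O(1).
\]
This is false for large $n$, which proves the theorem.\qed

\section{Results for specific families}\label{sec:specific}

\subsection{Rectangles of fixed length, and squares}

Theorem~\ref{thm:main} confirms the finiteness suggested by Grosu and Grosu~\cite{GG} for the partitions $(n^m)$, with a threshold that does not depend on the length $m$. It also covers families of unbounded length, such as the squares $(n^n)$.

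\subsection{Rational solutions of Painlev\'e IV}

In the theory of Painlev\'e IV one uses the polynomials $H_{m,n}$ built from the physicists' Hermite polynomials~\cite{NY,Clarkson}. Up to a constant factor and the order of the indices, these are $\He_{m,n}(\sqrt2\,x)$. Applying Theorem~\ref{thm:main} with $K=\Q(\sqrt2)$ gives the following.

\begin{corollary}
For all but finitely many $(m,n)$, the nonzero roots of $H_{m,n}$ form a single Galois orbit over $\Q$.
\end{corollary}

\subsection{Remaining questions}

Some exception in Theorem~\ref{thm:main} is necessary, since $\He_{1,2}=x^2-1$. The constant $n_0$ is effectively computable but very large, and we have not determined the finite set of exceptions. The argument also does not settle the question of~\cite{GG} for partitions that are not rectangles. It relies on the roots being simple modulo every prime larger than the hook lengths, and this fails for general partitions.

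\begin{thebibliography}{99}

\bibitem{AMM} H. Airault, H. P. McKean and J. Moser, Rational and elliptic solutions of the Korteweg--de Vries equation and a related many-body problem, \emph{Comm. Pure Appl. Math.} 30 (1977), 95--148.

\bibitem{BHSS} N. Bonneux, Z. Hamaker, J. Stembridge and M. Stevens, Wronskian Appell polynomials and symmetric functions, \emph{Adv. in Appl. Math.} 111 (2019), 101932.

\bibitem{Clarkson} P. A. Clarkson, The fourth Painlev\'e equation and associated special polynomials, \emph{J. Math. Phys.} 44 (2003), 5350--5374.

\bibitem{GG} C. Grosu and C. Grosu, The irreducibility of some Wronskian Hermite polynomials, \emph{Indag. Math.} 32 (2021); arXiv:2007.00065.

\bibitem{JK} G. James and A. Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

\bibitem{KS} S. Karlin and G. Szeg\H{o}, On certain determinants whose elements are orthogonal polynomials, \emph{J. Analyse Math.} 8 (1960/61), 1--157.

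\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MR} D. Masoero and P. Roffelsen, Poles of Painlev\'e IV rationals and their distribution, \emph{SIGMA} 14 (2018), 002.

\bibitem{NY} M. Noumi and Y. Yamada, Symmetries in the fourth Painlev\'e equation and Okamoto polynomials, \emph{Nagoya Math. J.} 153 (1999), 53--86.

\bibitem{Roberts} D. P. Roberts, Discriminants of some Painlev\'e polynomials, in \emph{Number Theory for the Millennium III}, A K Peters, 2002, 205--221.

\bibitem{Schur29} I. Schur, Einige S\"atze \"uber Primzahlen mit Anwendungen auf Irreduzibilit\"atsfragen II, \emph{Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl.} (1929), 370--391.

\bibitem{Schur31} I. Schur, Affektlose Gleichungen in der Theorie der Laguerreschen und Hermiteschen Polynome, \emph{J. Reine Angew. Math.} 165 (1931), 52--58.

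\end{thebibliography}

\end{document}
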